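# Peak functions and the failure of the Bishop–Phelps–Bollobás theorem for operators on $H^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the pair $(H^\infty,H^\infty)$ does not have the Bishop–Phelps–Bollobás property, contrary to a theorem of Bala, Dhara, Sarkar and Sensarma. The same conclusion holds for $H^\infty(\Omega)$ whenever $\Omega$ carries an inner function. This covers balls, polydiscs and all planar domains with non-constant bounded analytic functions. Each of these algebras also fails the corresponding property for the numerical radius, and contains a closed ideal on which the norm attaining operators are not dense. Our tool is localization by peak functions with values in a Stolz region, which was devised for proving positive theorems of this type.

## 1. Introduction

All Banach spaces below are complex. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $L(X,Y)$ for the bounded operators from $X$ to $Y$. The unit disc is $\mathbb D$, the upper half-plane is $\Pi$, and $H^\infty=H^\infty(\mathbb D)$. Measures are regular complex Borel measures, $\|\nu\|$ is the total variation, and $\nu(f)=\int f\,d\nu$.

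Following [1], a pair $(X,Y)$ has the *Bishop–Phelps–Bollobás property* (BPB property) if to each $\varepsilon>0$ there corresponds $\delta>0$ such that, whenever $\|T\|=\|x\|=1$ and $\|Tx\|>1-\delta$, some $S\in L(X,Y)$ and $f\in X$ satisfy
$$\|S\|=\|f\|=\|Sf\|=1,\qquad \|S-T\|<\varepsilon,\qquad \|f-x\|<\varepsilon .$$

Johnson and Wolfe [18] proved that norm attaining operators between real $C(K)$ spaces are dense, and the BPB property of these pairs was obtained in [2]. The complex versions were proved in 2026 by García, Maestre and Rodríguez-Vidanes [14] and by Dantas and del Río [11]. Also in 2026, Amrutam, Dey, Liu and Monika [5] showed that $(X,C(M))$ has the BPB property for every $X$ when $M$ is extremally disconnected. In particular, $(H^\infty,L^\infty)$ has it.

When the range is a uniform algebra, the known general theorems restrict the operator. Cascales, Guirao and Kadets [9] treated Asplund operators. Cascales, Guirao, Kadets and Soloviova [10] extended this to $\Gamma$-flat operators and ranges with ACK structure. The disc algebra theorem of [7] assumes equicontinuity. Since operators from $H^\infty$ to a separable space are weakly compact [8], it follows from [9] that $(H^\infty,Y)$ has the BPB property for every separable uniform algebra $Y$.

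None of these results decides the case $(H^\infty,H^\infty)$. For this pair Bala, Dhara, Sarkar and Sensarma stated the following (we use the numbering of the arXiv version).

**Assertion 1.1** ([6, Theorem 3.2]). *Let $0<\varepsilon<1$, $T\in S_{L(H^\infty,H^\infty)}$ and $x\in S_{H^\infty}$, with $\|Tx\|>1-\varepsilon/2$. Then there are $S$ and $f$ with $\|S\|=\|f\|=\|Sf\|=1$, $\|f-x\|<2\sqrt\varepsilon$ and $\|S-T\|<7\sqrt\varepsilon$.*

The proof depends on [6, Lemma 3.1], according to which the Shilov boundary of $H^\infty$ has isolated points. That boundary is the spectrum of $L^\infty$, and it has none because Lebesgue measure has no atoms. So the argument leaves the question open.

Our purpose is to answer it in the negative. On $H^\infty(\Pi)$ the counterexample is
$$Tf(z)=\lim_{n\to\mathcal U}f(2^{n^2}z),\qquad x_c(z)=\frac{e^{iz}+c}{1+ce^{iz}}\quad(0<c<1),$$
where $\mathcal U$ is a free ultrafilter containing the odd integers. Here $\|T\|=\|x_c\|=1$ and $Tx_c=c$. We show that
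$$\|S\|=\|f\|=\|Sf\|=1\quad\Longrightarrow\quad \|S-T\|=2\ \text{ or }\ \|f-x_c\|\ge\sqrt2 .$$
Thus Assertion 1.1 is false, even if the tolerance is allowed to depend on $T$. Theorem 4.6 proves this for a large class of algebras $H^\infty(\Omega)$. We do not decide whether the norm attaining operators on $H^\infty$ are dense, but we show that they are not dense on a certain closed ideal of $H^\infty$ (Theorem 4.9).

The method comes from [9] and [10]. There, one passes to an open subset of a norming set on which the adjoint operator is under control, and then glues by a peak function $p$ satisfying $|p|+(1-\eta)|1-p|\le1$. We apply these two steps to an arbitrary competitor $S$, with the peak function acting in the domain. They isolate a "diagonal part" of $S$. If $S$ were a good approximation, this part would produce bounded analytic functions imitating all the negative powers of an inner function, which is impossible. Choosing a point of nearly maximal mass and then using lower semicontinuity is a device also found in [18, 14, 11].

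Section 2 contains the definitions and the Basic Lemma. In Section 3 we deduce a general obstruction to approximation by norm attaining operators. Section 4 applies it to algebras of bounded analytic functions. Standard facts on uniform algebras and Hardy spaces can be found in [13] and [15].

## 2. Reversible functions and the Basic Lemma

In this section and the next, $K$ and $M$ are compact Hausdorff spaces, and $X\subset C(K)$ and $Y\subset C(M)$ are closed subspaces. We fix $w,q\in C(K)$ and $\zeta\in C(M)$ such that
$$|w|=1,\qquad |q|\le1,\qquad |\zeta|=1,\qquad wX\subset X,\qquad qX\subset X .$$
For $t\in M$, let $\delta_t\in Y^*$ be evaluation at $t$, and put
$$F_t=\{k\in K:\ w(k)=\zeta(t),\ q(k)=1\}.$$

**Definition 2.1.** A function $b\in X$ is *reversible* if there is a bounded sequence $(b_n)$ in $X$ such that $w^nb_n=b$ on $\{q=1\}$ for every $n\ge1$. The reversible functions form a linear subspace $\mathcal R(X)$.

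**Definition 2.2.** A function $u\in B_{C(M)}$ is *$Y$-evanescent* if there is no pair consisting of a non-empty open set $V\subset M$ and a bounded sequence $(g_n)$ in $Y$ with $\operatorname{Re}(u^ng_n)\ge1$ on $V$ for every $n\ge1$.

For instance, the coordinate function of the circle is evanescent for the disc algebra (see Lemma 4.2), but not for the space of all continuous functions.

If $P$ is a uniform limit of polynomials on $\overline{\mathbb D}^2$, we write
$$p=P(w,q)\in C(K),\qquad p_*=P(\zeta,1)\in C(M).$$
Then $pX\subset X$, and $p$ has the constant value $p_*(t)$ on $F_t$. The next lemma is the version of the Urysohn type lemma of [9] that we need.

**Lemma 2.3.** *Let $t\in M$ and $0<\eta<1$, and let $\beta$ be a measure on $K$ with $|\beta|(F_t)=0$. Then $P$ can be chosen so that $p_*(t)=1$, $\|p\beta\|<\eta$ and*
$$|p|+(1-\eta)|1-p|\le1\quad\text{on }K. \tag{2.1}$$

*Proof.* The Stolz region $\{z:|z|+(1-\eta)|1-z|\le1\}$ is compact and convex. It has $0$ in its interior and $1$ on its boundary. By the theorems of Riemann and Carathéodory, some function $\psi$ in the disc algebra maps $\overline{\mathbb D}$ onto this region, with $\psi(0)=0$ and $\psi(1)=1$.

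The polynomial $v(z_1,z_2)=(1+\overline{\zeta(t)}z_1)(1+z_2)/4$ equals $1$ at $(\zeta(t),1)$ and has modulus less than $1$ elsewhere on $\overline{\mathbb D}^2$. Hence the functions $\psi(v(w,q)^m)$ tend to $0$ boundedly and pointwise on $K\setminus F_t$. By dominated convergence, $P=\psi\circ v^m$ works for large $m$. $\square$

Let $S\in L(X,Y)$ with $\|S\|\le1$. For each $t\in M$, use the Hahn–Banach theorem to choose a measure $\nu_t$ on $K$ with
$$\nu_t(f)=Sf(t)\quad(f\in X),\qquad \|\nu_t\|=\|S^*\delta_t\|.$$
No regularity in $t$ is required. Write $\nu_t=\alpha_t+\beta_t$, where $\alpha_t$ is the restriction of $\nu_t$ to $F_t$. We call $(\alpha_t)$ the *diagonal part* of $S$.

Denote by $\|\cdot\|_{X^*}$ the norm of a measure as a functional on $X$. Since
$$\|\alpha_t\|+\|\beta_t\|=\|\nu_t\|=\|\nu_t\|_{X^*}\le\|\alpha_t\|+\|\beta_t\|_{X^*},$$
we have
$$\|\alpha_t\|+\|\beta_t\|\le1,\qquad \|\beta_t\|_{X^*}=\|\beta_t\|. \tag{2.2}$$

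**Lemma 2.4** (Basic Lemma). *Suppose that $\zeta$ is $Y$-evanescent. Let $S\in L(X,Y)$ with $\|S\|\le1$, and let $b\in\mathcal R(X)$. Then every non-empty open set $U\subset M$ satisfies*
$$\inf_{t\in U}\operatorname{Re}\alpha_t(b)\le0 .$$

*Proof.* Suppose that $\operatorname{Re}\alpha_t(b)\ge\gamma>0$ for all $t\in U$. Take $(b_n)$ as in Definition 2.1, and let $C$ bound the norms of $b$ and of all $b_n$. Fix $\eta\in(0,1)$ with $5\eta C<\gamma$.

Put $B=\sup_{t\in U}\|\beta_t\|\le1$ and choose $t_1\in U$ with $\|\beta_{t_1}\|>B-\eta$. Apply Lemma 2.3 to $t_1$, $\eta$ and $\beta_{t_1}$. The function
$$N(t)=\|(1-p)\nu_t\|_{X^*}=\sup_{f\in B_X}\big|S((1-p)f)(t)\big|$$
is lower semicontinuous on $M$. Since $p=1$ on $F_{t_1}$, (2.2) gives
$$N(t_1)=\|(1-p)\beta_{t_1}\|_{X^*}\ge\|\beta_{t_1}\|-\|p\beta_{t_1}\|>B-2\eta .$$
Therefore
$$V=\{t\in U:\ N(t)>B-2\eta,\ |1-p_*(t)|<\eta\}$$
is an open neighbourhood of $t_1$.

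Let $t\in V$. Then $\|(1-p)\alpha_t\|\le|1-p_*(t)|<\eta$, and so $\|(1-p)\beta_t\|>B-3\eta$. Integrating (2.1) against $|\beta_t|$, we obtain
$$\|p\beta_t\|\le\|\beta_t\|-(1-\eta)\|(1-p)\beta_t\|\le B-(1-\eta)(B-3\eta)\le4\eta. \tag{2.3}$$

Now consider the bounded sequence $g_n=S(pb_n)$ in $Y$. On $F_t$ we have $\zeta(t)^nb_n=w^nb_n=b$. Hence
$$\zeta(t)^ng_n(t)=p_*(t)\,\alpha_t(b)+\zeta(t)^n\beta_t(pb_n).$$
For $t\in V$, the first term differs from $\alpha_t(b)$ by at most $\eta C$. By (2.3), the second has modulus at most $4\eta C$. Thus
$$\operatorname{Re}(\zeta^ng_n)\ge\gamma-5\eta C>0\quad\text{on }V,\text{ for every }n.$$
After rescaling $(g_n)$, this contradicts the evanescence of $\zeta$. $\square$

## 3. Intertwining operators

We next single out the operators whose approximants must have a substantial diagonal part.

**Definition 3.1.** An operator $T\in L(X,Y)$ is *intertwining* if $\|T^*\delta_t\|=1$ for every $t\in M$, and
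$$T(wf)=\zeta\,Tf,\qquad T(qf)=Tf\qquad(f\in X).$$

Such an operator has norm one. By polynomial approximation, it satisfies $T(pf)=p_*Tf$ for the functions $p$ of Section 2.

**Theorem 3.2.** *Let $\zeta$ be $Y$-evanescent and let $T\in L(X,Y)$ be intertwining. Let $f\in S_X$ satisfy $\operatorname{dist}(f,\mathcal R(X))<1$. Then every $S\in L(X,Y)$ with $\|S\|=\|Sf\|=1$ satisfies $\|S-T\|=2$.*

We first estimate the diagonal part from below. The test function is built by the gluing formula of [9, 10].

**Lemma 3.3.** *Let $T$ be intertwining, $\|S\|\le1$, $f\in B_X$ and $\delta>0$. If $\operatorname{Re}Sf(t)>1-\delta$, then*
$$2\|\alpha_t\|\ge2-\delta-\|S-T\|.$$

*Proof.* Fix $\eta\in(0,1)$. Choose $h\in B_X$ with $\operatorname{Re}Th(t)>1-\eta$, and apply Lemma 2.3 to $t$, $\eta$ and $\beta_t$. By (2.1), the function
$$g=ph-(1-\eta)(1-p)f$$
belongs to $B_X$. Since $p_*(t)=1$, we have $Tg(t)=Th(t)$.

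From $g+f=p(h+f)+\eta(1-p)f$ we get $|\beta_t(g+f)|\le4\eta$. Also,
$$\operatorname{Re}\beta_t(f)=\operatorname{Re}Sf(t)-\operatorname{Re}\alpha_t(f)>1-\delta-\|\alpha_t\|.$$
Consequently
$$\operatorname{Re}Sg(t)\le\|\alpha_t\|-\operatorname{Re}\beta_t(f)+4\eta\le2\|\alpha_t\|-1+\delta+4\eta .$$
It follows that
$$\|S-T\|\ge\operatorname{Re}\big(Tg(t)-Sg(t)\big)\ge2-\delta-2\|\alpha_t\|-5\eta .$$
Let $\eta\to0$. $\square$

*Proof of Theorem 3.2.* Suppose that $d=1-\|S-T\|/2$ is positive. After multiplying $f$ by a unimodular constant, we may assume that $Sf$ takes the value $1$. Choose $b\in\mathcal R(X)$ with $\kappa=1-\|f-b\|>0$, and then $\delta>0$ so small that
$$\gamma=\kappa(d-\delta/2)-\delta>0.$$

The set $U=\{t:\operatorname{Re}Sf(t)>1-\delta\}$ is non-empty and open. For $t\in U$, (2.2) gives
$$\operatorname{Re}\alpha_t(f)>1-\delta-\|\beta_t\|\ge\|\alpha_t\|-\delta,$$
while Lemma 3.3 gives $\|\alpha_t\|\ge d-\delta/2$. Hence
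$$\operatorname{Re}\alpha_t(b)\ge\operatorname{Re}\alpha_t(f)-(1-\kappa)\|\alpha_t\|\ge\kappa\|\alpha_t\|-\delta\ge\gamma\qquad(t\in U).$$
This contradicts the Basic Lemma. $\square$

The distance condition in Theorem 3.2 will be checked by means of the following criterion.

**Proposition 3.4.** *Let $X$ be a closed ideal, possibly improper, of a uniform algebra $A\subset C(K)$. Let $\theta\in A$ with $|\theta|=1$, let $0<c<1$, and put $x=(\theta+c)/(1+c\theta)$. If $f\in S_X$ and $g\in X$ satisfy*
$$\operatorname{Re}(\bar f\,xg)>0\quad\text{on }\{|f|=1\},$$
*then $\operatorname{dist}(f,\theta X)<1$.*

*Proof.* Let $s>0$ be the minimum of $\operatorname{Re}(\bar fxg)$ on the compact set $\{|f|=1\}$. The positive function $\rho=(1-c^2)/|1+c\theta|^2$ satisfies
$$\operatorname{Re}\frac{2c\theta}{1+c\theta}=1-\rho,\qquad x\rho=\frac{(1-c^2)\theta}{(1+c\theta)^2}.$$
Since $1+c\theta$ is invertible in $A$, the function
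$$b=s\,\frac{2c\theta}{1+c\theta}\,f+x\rho\,g$$
belongs to $\theta X$. On $\{|f|=1\}$ we have
$$\operatorname{Re}(\bar fb)=s(1-\rho)+\rho\operatorname{Re}(\bar fxg)\ge s .$$

On the open set $O=\{\operatorname{Re}(\bar fb)>s/2\}$, every $\varepsilon>0$ satisfies
$$|f-\varepsilon b|^2\le1-\varepsilon s+\varepsilon^2\|b\|^2 .$$
On the compact set $K\setminus O$, the function $|f|$ is bounded away from $1$. So $\|f-\varepsilon b\|<1$ for small $\varepsilon$. $\square$

## 4. Algebras of bounded analytic functions

Let $\Omega$ be a connected complex manifold. We regard $H^\infty(\Omega)$ as a uniform algebra on its Shilov boundary $M_\Omega$, and use the same symbol for a function and its Gelfand transform.

**Definition 4.1.** A non-constant $\varphi\in H^\infty(\Omega)$ is *inner* if $|\varphi|=1$ on $M_\Omega$. Equivalently, $\|\varphi f\|=\|f\|$ for every $f\in H^\infty(\Omega)$.

Inner functions exist in the following cases.

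* $\Omega$ is a domain in the Riemann sphere with $H^\infty(\Omega)\ne\mathbb C$. Indeed, Fisher [12] proved that the Ahlfors function has modulus one on the Shilov boundary.
* $\Omega$ is a Euclidean ball [3], or a bounded strictly pseudoconvex domain with smooth boundary [19]. These papers give non-constant bounded holomorphic functions with boundary values of modulus one almost everywhere, and such functions are isometric multipliers.
* $\Omega$ is a product one of whose factors carries an inner function, for example a polydisc.

**Lemma 4.2.** *If $u\in H^\infty(\Omega)$ and $|u(z)|<1$ for all $z\in\Omega$, then $u$ is $H^\infty(\Omega)$-evanescent on $M_\Omega$.*

*Proof.* Suppose that $\|g_n\|\le C$ and $\operatorname{Re}(u^ng_n)\ge1$ on a non-empty open set $V$. Let $0<\varepsilon<1/2$. The closed set $M_\Omega\setminus V$ is not a boundary, so by taking powers we find $h$ with $\|h\|=1$ and $|h|\le\varepsilon$ off $V$.

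Choose $z\in\Omega$ with $|h(z)|>1-\varepsilon$, and a probability measure $\sigma$ on $M_\Omega$ representing evaluation at $z$. Then $\sigma(M_\Omega\setminus V)<2\varepsilon$, and so
$$\operatorname{Re}\big(u(z)^ng_n(z)\big)\ge1-2\varepsilon-2\varepsilon C\qquad\text{for all }n.$$
For small $\varepsilon$ this is impossible, because $u(z)^n\to0$. $\square$

The construction is made on the half-plane and then transferred to $\Omega$. Put $r_n=2^{n^2}$ and
$$\zeta_0(z)=\frac{i-z}{i+z},\qquad q_0(z)=\frac{z}{z+i}=\frac{1-\zeta_0(z)}2,\qquad w_0(z)=\prod_{m\ge1}\frac{ir_m-z}{ir_m+z}.$$
The function $\zeta_0$ maps $\Pi$ conformally onto $\mathbb D$. The Blaschke product $w_0$ is analytic across $\mathbb R$ and unimodular there.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ containing the odd integers, and set
$$Dg(z)=\lim_{n\to\mathcal U}g(r_nz)\qquad(g\in H^\infty(\Pi),\ z\in\Pi).$$
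By Montel's theorem, $D$ is a unital contractive homomorphism of $H^\infty(\Pi)$. It is composition with one of Hoffman's maps into the maximal ideal space [17].

**Lemma 4.3.** *We have $Dw_0=\zeta_0$, $Dq_0=1$ and $D(e^{iaz})=0$ for $a>0$. Moreover, $w_0'(\xi)\to0$ as $|\xi|\to\infty$ in $\mathbb R$.*

*Proof.* Fix $z\in\Pi$ and consider the factors of $w_0(r_nz)$, all of modulus at most one. The $n$-th factor is $\zeta_0(z)$. For $m<n$, the $m$-th factor is within $2r_m/(r_n|z|)$ of $-1$. For $m>n$, it is within $2r_n|z|/r_m$ of $1$. The sum of these errors tends to $0$ as $n\to\infty$. So $w_0(r_nz)\to\zeta_0(z)$ along the odd integers.

The next two identities are immediate. Finally,
$$|w_0'(\xi)|\le\sum_m\frac{2r_m}{\xi^2+r_m^2},$$
and the right side tends to $0$ by dominated convergence, since $\sum_m1/r_m<\infty$. $\square$

Suppose now that $\Omega$ carries an inner function $\varphi$. By the maximum principle, $\varphi(\Omega)\subset\mathbb D$. After composing with an automorphism of $\mathbb D$, we may assume that $\varphi(z_0)=0$ for some $z_0\in\Omega$. Define a unital contractive homomorphism
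$$j\colon H^\infty(\Pi)\to H^\infty(\Omega),\qquad jg=g\circ\zeta_0^{-1}\circ\varphi,$$
and put
$$w=jw_0,\qquad q=jq_0=\frac{1-\varphi}2,\qquad \theta_a=j(e^{iaz})\quad(a>0).$$
Note that $j\zeta_0=\varphi$.

**Lemma 4.4.**

(i) *The functions $w$ and $\theta_a$ are unimodular on $M_\Omega$.*

(ii) *If $X$ is a closed ideal of $H^\infty(\Omega)$, then $\theta_aX\subset\mathcal R(X)$ for every $a>0$.*

*Proof.* (i) Let $g$ be $w_0$ or $e^{iaz}$. The function $(1-q_0)g$ is continuous on $\Pi\cup\mathbb R$ and vanishes at infinity. It therefore equals $G\circ\zeta_0$ for some $G$ in the disc algebra, and $|G(\lambda)|=|1+\lambda|/2$ for $|\lambda|=1$.

By polynomial approximation, $(1-q)\,jg=G\circ\varphi$ on $M_\Omega$. Thus $|jg|=1$ outside $\{q=1\}$. This last set has empty interior, by Lemma 4.2 applied with $u=q$ and $g_n=1$. So $|jg|=1$ everywhere on $M_\Omega$.

(ii) The Fejér kernel $k(\xi)=(1-\cos a\xi)/(\pi a\xi^2)$ is non-negative and has integral one. Moreover,
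$$e^{ia\xi}k(\xi)=-\frac{(1-e^{ia\xi})^2}{2\pi a\xi^2}$$
belongs to $H^1(\Pi)$. Convolution with an $H^1$ function maps $L^\infty(\mathbb R)$ into $H^\infty(\Pi)$. Therefore
$$h_n(\xi)=e^{ia\xi}\,(k*\overline{w_0}^{\,n})(\xi)=\big((e^{ia\cdot}k)*(e^{ia\cdot}\,\overline{w_0}^{\,n})\big)(\xi)$$
belongs to the unit ball of $H^\infty(\Pi)$.

Put $d_n=w_0^nh_n-e^{iaz}$. For fixed $n$, Lemma 4.3 and dominated convergence give
$$|d_n(\xi)|\le\int_{\mathbb R}k(y)\,\big|w_0(\xi-y)^n-w_0(\xi)^n\big|\,dy\longrightarrow0\qquad(|\xi|\to\infty).$$
Since $|q_0|$ is bounded away from $1$ on bounded subsets of $\mathbb R$, we get $\|q_0^md_n\|\to0$ as $m\to\infty$. Hence $\|q^m\,jd_n\|\to0$, which forces $jd_n=0$ on $\{q=1\}$.

For $b=\theta_ab'$ with $b'\in X$, the functions $b_n=(jh_n)b'$ lie in $X$ and are bounded by $\|b'\|$. They satisfy $w^nb_n-b=(jd_n)b'=0$ on $\{q=1\}$. $\square$

To return from $\Omega$ to the half-plane we use the conditional expectation associated with $\varphi$, as in Aleksandrov [4].

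**Lemma 4.5.** *There is a contraction $E\colon H^\infty(\Omega)\to H^\infty(\Pi)$ such that $E1=1$ and*
$$E\big((jg)f\big)=g\,Ef\qquad(g\in H^\infty(\Pi),\ f\in H^\infty(\Omega)).$$

*Proof.* Identify $\Pi$ with $\mathbb D$ through $\zeta_0$, so that $jg=g\circ\varphi$. Let $\sigma$ be a probability measure on $M_\Omega$ representing evaluation at $z_0$. Since $\sigma(f\varphi^m)=0$ for $m\ge1$, expansion of the Poisson kernel gives
$$Ef(\lambda):=\int f\,\frac{1-|\lambda|^2}{|1-\lambda\bar\varphi|^2}\,d\sigma=\sum_{m\ge0}\lambda^m\sigma(f\bar\varphi^{\,m})\qquad(\lambda\in\mathbb D).$$
The series shows that $Ef$ is analytic, that $E1=1$, and that $E(\varphi f)(\lambda)=\lambda Ef(\lambda)$. Positivity of the kernel then gives $\|E\|=1$.

Given $g\in H^\infty(\mathbb D)$ and $\lambda\in\mathbb D$, write $g(z)=g(\lambda)+(z-\lambda)g_\lambda(z)$ with $g_\lambda\in H^\infty(\mathbb D)$. The function $E\big((\varphi-\lambda)(g_\lambda\circ\varphi)f\big)$ vanishes at $\lambda$. Hence $E((g\circ\varphi)f)(\lambda)=g(\lambda)Ef(\lambda)$. $\square$

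We can now prove the main result.

**Theorem 4.6.** *Let $\Omega_1$ and $\Omega_2$ be connected complex manifolds carrying inner functions, and put $X=H^\infty(\Omega_1)$ and $Y=H^\infty(\Omega_2)$. There are $T\in S_{L(X,Y)}$ and functions $x_c\in S_X$, $0<c<1$, with $Tx_c=c$, which have the following property. If $S\in L(X,Y)$ and $f\in X$ satisfy $\|S\|=\|f\|=\|Sf\|=1$, then for every $c$*
$$\|S-T\|=2\qquad\text{or}\qquad\|f-x_c\|\ge\sqrt2 .$$
*In particular, $(X,Y)$ fails the BPB property.*

*Proof.* Let $\varphi_1,\varphi_2$ be inner functions normalized as above, and let $j_1,j_2$ be the associated homomorphisms. Form $E$, $w$, $q$ and $\theta_a$ from $\varphi_1$. Take $K=M_{\Omega_1}$, $M=M_{\Omega_2}$ and $\zeta=\varphi_2$. The standing assumptions of Section 2 hold by Lemma 4.4(i), and $\zeta$ is $Y$-evanescent by Lemma 4.2.

Define $T=j_2DE$. Then $\|T\|\le1$ and $T1=1$, so $\|T^*\delta_t\|=1$ for every $t\in M$. By Lemma 4.5,
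$$T\big((j_1g)f\big)=(j_2Dg)\,Tf\qquad(g\in H^\infty(\Pi),\ f\in X). \tag{4.1}$$
Taking $g=w_0$ and $g=q_0$ and using Lemma 4.3, we see that $T$ is intertwining.

Put $x_c=(\theta_1+c)/(1+c\theta_1)$. This function is unimodular on $K$. Since $D(e^{iz})=0$, formula (4.1) gives $Tx_c=c$.

Suppose that $\|S\|=\|f\|=\|Sf\|=1$ and $\|f-x_c\|<\sqrt2$. On $\{|f|=1\}$ we have
$$\operatorname{Re}(\bar fx_c)=1-\tfrac12|f-x_c|^2>0.$$
Proposition 3.4, with $g=1$, gives $\operatorname{dist}(f,\theta_1X)<1$. By Lemma 4.4(ii), $\operatorname{dist}(f,\mathcal R(X))<1$. Theorem 3.2 now yields $\|S-T\|=2$.

Since $\|Tx_c\|\to1$ as $c\to1$, the BPB property fails. $\square$

For $\Omega_1=\Omega_2=\Pi$ and $\varphi=\zeta_0$, both $j$ and $E$ are the identity. This gives the example in the introduction. Together with Fisher's theorem, Theorem 4.6 settles the question for all planar domains.

**Corollary 4.7.** *For a domain $\Omega$ in the Riemann sphere, the pair $(H^\infty(\Omega),H^\infty(\Omega))$ has the BPB property if and only if every bounded analytic function on $\Omega$ is constant.*

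There is also a consequence for the numerical radius
$$v(T)=\sup\{|x^*(Tx)|:\ \|x\|=\|x^*\|=x^*(x)=1\}.$$
The *BPB property for numerical radius* [16] asks that an operator with $v(T)=1$, together with a pair $(x,x^*)$ at which this supremum is nearly attained, be uniformly approximable by an operator $S$ with $v(S)=1$ and a pair at which $v(S)$ is attained.

**Corollary 4.8.** *If $\Omega$ carries an inner function, then $H^\infty(\Omega)$ fails the BPB property for numerical radius.*

*Proof.* Every operator $S$ on a uniform algebra satisfies $v(S)=\|S\|$ [20]. Take $T$ and $x_c$ from Theorem 4.6. Fix $t\in M_\Omega$ and put $x_c^*=\overline{x_c(t)}\,\delta_t$. Then $v(T)=1$, $x_c^*(x_c)=1$ and $|x_c^*(Tx_c)|=c$.

If $v(S)=1$ is attained at $(f,f^*)$, then $\|S\|=\|Sf\|=1$. By Theorem 4.6, either $\|S-T\|=2$ or $\|f-x_c\|\ge\sqrt2$. Let $c\to1$. $\square$

### 4.1. Closed ideals

The operator $T$ above attains its norm, at the constant function $1$. On a suitable ideal, however, every unit vector satisfies the distance condition of Theorem 3.2, and even density is lost.

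**Theorem 4.9.** *If $\Omega$ carries an inner function, then there are a closed ideal $I$ of $H^\infty(\Omega)$ and an operator $T_I\in S_{L(I,I)}$ whose distance from the norm attaining operators on $I$ equals $1$.*

*Proof.* Keep the notation of Theorem 4.6, with $\Omega_1=\Omega_2=\Omega$ and $\varphi_1=\varphi_2$. For $n\ge0$ put
$$u_n=\theta_{2^{-n}},\qquad c_n=e^{-2^{-n}},\qquad B_n=\frac{u_n-c_n}{1-c_nu_n},\qquad y_n=\frac{u_n+c_n}{1+c_nu_n}.$$
The functions $u_n$, $B_n$ and $y_n$ are unimodular on $M_\Omega$. Since $u_n=u_{n+1}^2$ and $c_n=c_{n+1}^2$, we have
$$B_n=y_{n+1}B_{n+1}.$$
So the ideals $B_nH^\infty(\Omega)$ increase with $n$. Let $I$ be the closure of their union, and define
$$T_If=B_0\,Tf\qquad(f\in I).$$

This is a contraction of $I$ into itself. By (4.1), $TB_n=-c_n$. Hence $|T_IB_n(t)|=c_n\to1$ for every $t\in M_\Omega$, and $T_I$ is intertwining for $X=Y=I$. The function $\zeta$ remains evanescent for the smaller space $I$.

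Let $f\in S_I$. Choose $n$ and $h\in H^\infty(\Omega)$ with $\|f-B_nh\|<1$. Then $g=B_{n+1}h$ belongs to $I$, and on $\{|f|=1\}$ we have
$$\operatorname{Re}(\bar f\,y_{n+1}g)=\operatorname{Re}(\bar fB_nh)\ge1-\|f-B_nh\|>0.$$
Proposition 3.4 gives $\operatorname{dist}(f,u_{n+1}I)<1$. By Lemma 4.4(ii), $\operatorname{dist}(f,\mathcal R(I))<1$.

Theorem 3.2 now shows that every norm attaining operator of norm one on $I$ is at distance $2$ from $T_I$. If some norm attaining $S$ satisfied $\|S-T_I\|<1$, then $S\ne0$ and
$$\Big\|\frac S{\|S\|}-T_I\Big\|\le\big|1-\|S\|\big|+\|S-T_I\|<2,$$
a contradiction. The zero operator attains its norm and is at distance $1$ from $T_I$, which completes the proof. $\square$
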